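\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\bP}{\mathbf P}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\allowdisplaybreaks

\begin{document}

\title[Failure of the mean-field limit for $L^p$ forces]{Failure of the Mean-Field Limit for $L^p$ Forces and the Sharp Integrability Threshold for Kinetic McKean--Vlasov SDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the mean-field limit can fail for Newtonian particles with an integrable force and independent initial data. For each $d\ge3$ we construct a force that is smooth off a line and lies in $L^p(\R^d)$ for all $p<2d/(d+1)$. The particle system and the Vlasov equation are both well posed, but the one-particle marginals are not even tight. For $d=3$ the range is $p<3/2$, which is the local integrability of the Coulomb force. For kinetic McKean--Vlasov SDEs with kernels on phase space we find the exact threshold. Propagation of chaos and a path-space central limit theorem hold for square-integrable kernels. For $d\ge3$ they fail for a kernel that is integrable to every power $p<2$.
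\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background and main contributions}
Propagation of chaos means that finitely many particles of a large system behave like independent copies of one nonlinear process \cite{Sz91}. We ask how singular the interaction may be for this to hold. Consider
\begin{equation}\label{IPS}
\mathrm dX^i_t=V^i_t\dd t,\qquad
\mathrm dV^i_t=\frac1N\sum_{j\ne i}K(Z^i_t-Z^j_t)\dd t+\sqrt{2\nu}\dd W^i_t,\qquad 1\le i\le N,
\end{equation}
where $Z^i=(X^i,V^i)\in\R^{2d}$, the $W^i$ are independent Brownian motions, and the initial data are i.i.d. The expected limit is the McKean--Vlasov SDE
\begin{equation}\label{MV}
\mathrm dX_t=V_t\dd t,\qquad \mathrm dV_t=(K*\mu_t)(Z_t)\dd t+\sqrt{2\nu}\dd W_t,\qquad \mu_t=\mathcal L(Z_t).
\end{equation}
If $\nu=0$ and $K=K(x)$, then \eqref{IPS} is Newton's system and \eqref{MV} is the Vlasov equation
\begin{equation}\label{Vl}
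\partial_tf+v\cdot\nabla_xf+(K*\rho_f)\cdot\nabla_vf=0,\qquad \rho_f=\int f\dd v.
\end{equation}
Equation \eqref{Vl} is locally well posed for smooth data whenever $K\in L^1$. It is therefore natural to hope that the mean-field limit holds for all integrable forces. We show that it does not.

Our contributions are the following.
\begin{enumerate}[(i)]
\item \emph{A Newtonian counterexample.} For $d\ge3$ the limit to \eqref{Vl} fails for a force lying in $L^p(\R^d)$ for all $p<2d/(d+1)$.
\item \emph{Chaos and fluctuations for $L^2$ kernels.} With noise, square integrability of $K(x,v)$ gives propagation of chaos in total variation and a central limit theorem on path space. No derivative or divergence of $K$ is used.
\item \emph{Sharpness of $L^2$.} For $d\ge3$, the exponent $2$ in (ii) cannot be lowered.
\end{enumerate}

The limit for Lipschitz forces is due to Braun and Hepp \cite{BH} and Dobrushin \cite{Do}. Later work enlarged the class of forces without assuming a sign or a potential. Hauray and Jabin \cite{HJ} treated singularities $|x|^{-\alpha}$ with $\alpha<1$. Jabin and Wang \cite{JW} treated bounded forces, and Bresch, Duerinckx and Jabin \cite{BDJ} treated $L^2_{\rm loc}$. Duerinckx and Jabin \cite{DJ} reached $L^p_{\rm loc}$ for some $p<2$, about $p>1.8$ when $d=3$ and $\nu=0$. They expect their limiting hierarchy to remain well posed down to $p=2d/(d+1)$. With vanishing noise, Nam and Nguyen \cite{NN} cover odd forces bounded by $|x|^{-\alpha}$ with $\alpha<(d+1)/2$, which corresponds to the same exponent. For repulsive potentials, fixed noise and short times, Bresch, Jabin and Soler \cite{BJS} allow any $p>1$ under an exponential integrability condition. The three-dimensional Coulomb case in that setting is treated in \cite{FW,JiW}. We know of no earlier example of a fixed integrable force $K(x)$ for which the limit fails with smooth i.i.d.\ data.

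Our starting point is the work of Hao, Zhang and Zhao \cite{HZZ}. For $\nu=1$ and kernels in a kinetic Kato class they prove a path-space entropy bound. Under further Besov assumptions they also prove a central limit theorem. Their Lebesgue condition reads $p>4d$ for $K\in L^p(\R^{2d})$, and $p>d$ for kernels depending on $v$ alone. Square-integrable phase-space kernels are treated in \cite{BDJ} when $\operatorname{div}_vK$ is also square integrable and $\log f$ has some regularity.

\subsection{Main results}
Put $p_*:=2d/(d+1)$ and let $\mathbb L:=\R e_d$ be the last coordinate axis.

\begin{theorem}\label{thm:A}
Let $d\ge3$, $\nu=0$, $T>0$, and let the initial law have a density $f_0\in C_c^\infty(\R^{2d})$. There exist $c>0$, integers $N_n\to\infty$ and a force
\[
K\in C^\infty(\R^d\setminus\mathbb L;\R^d)\cap\bigcap_{1\le p<p_*}L^p(\R^d;\R^d)
\]
with the following properties.
\begin{enumerate}[(i)]
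\item Equation \eqref{Vl} has a unique compactly supported $C^1$ solution on $[0,T]$ with datum $f_0$.
\item For every $N$, almost surely, \eqref{IPS} has a unique global classical solution, and no difference $X^i-X^j$ meets $\mathbb L$.
\item For $N=N_n$, with probability at least $c$, all particles but two satisfy $|V^i_t|\ge n$ for all $t\in[1/n,n]$.
\end{enumerate}
In particular, for every $t>0$ the one-particle marginals at time $t$ are not tight, and propagation of chaos fails.
\end{theorem}

\begin{remark}
The force depends on $f_0$. It is not odd, and it is not bounded outside any ball. The latter bound is assumed in \cite{DJ}, so the example lies outside the class considered there. It shows that no theorem for general forces in $L^p(\R^d)$ can go below $p_*$. We do not prove that the limit holds for $p\ge p_*$, and we do not settle the deterministic Coulomb problem.
\end{remark}

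For the noisy system we use the following hypothesis, with a parameter $p$.

\smallskip
\noindent$(\mathbf H_p)$ Equation \eqref{MV} with $\nu=1$ has a weak solution on $[0,T]$, with path law $\bP$, such that
\[
\sup_{t\le T}\big\||K|*\mu_t\big\|_\infty<\infty,\qquad
\int_0^T\!\!\iint|K(z-z')|^p\mu_t(\mathrm dz)\mu_t(\mathrm dz')\dd t<\infty .
\]
For example, $(\mathbf H_2)$ holds for $K\in L^2(\R^{2d})+L^\infty$ as long as \eqref{MV} has a solution with bounded density. Let $\mathbb H$ be the space of centered functions in $L^2(\bP)$. Define
\begin{equation}\label{defA}
k_t(z,z'):=\frac{K(z-z')-(K*\mu_t)(z)}{\sqrt2},\qquad
h(\omega,\omega'):=\int_0^Tk_t(\omega_t,\omega'_t)\cdot\mathrm dW_t(\omega),
\end{equation}
where $W(\omega)$ is the Brownian motion driving the path $\omega$. Under $(\mathbf H_2)$, the formula $A\varphi=\int h(\cdot,\omega')\varphi(\omega')\bP(\mathrm d\omega')$ defines a Hilbert--Schmidt operator on $\mathbb H$.

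\begin{theorem}\label{thm:B}
Let $d\ge1$, $\nu=1$, and assume $(\mathbf H_2)$. Let $\bP^{N,k}$ be the law of the first $k$ paths of any weak solution of \eqref{IPS} on $[0,T]$ with initial law $\mu_0^{\otimes N}$. Then
\[
\|\bP^{N,k}-\bP^{\otimes k}\|_{\rm var}\to0\qquad\text{whenever }k=o(N).
\]
Moreover $I-A$ is invertible, and for every $\varphi\in\mathbb H$,
\[
\frac1{\sqrt N}\sum_{i=1}^N\varphi(Z^i)\ \Longrightarrow\ \mathcal N\big(0,\|(I-A^*)^{-1}\varphi\|_{\mathbb H}^2\big).
\]
\end{theorem}

The proof also shows that the local solution given by Girsanov's theorem survives until time $T$ with probability tending to one. Unlike \cite{HZZ}, we obtain no rate.

\begin{theorem}\label{thm:C}
Let $d\ge3$, $\nu=1$, $T>0$, and let $\mu_0$ have a density in $C_c^\infty(\R^{2d})$. There is a kernel $K$, depending only on $u=(v_1,v_2)$, with the following properties. As a function of $u$ it is compactly supported, smooth off the origin, and in $L^p(\R^2)$ for all $p<2$. Hypothesis $(\mathbf H_p)$ holds for all $p<2$, and \eqref{IPS} has a unique global strong solution for every $N$. Nevertheless, along a subsequence of $N$, we have $|V^1_t|\to\infty$ in probability for every $t>0$.
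\end{theorem}

Here is the idea behind Theorem \ref{thm:A}. A bump in $K$ of radius $\eps$ and height $N/\eps$ changes a velocity by an amount of order one. Some pair of particles meets it when $N^2\eps^{d-1}\approx1$. Its $L^p$ norm is then small exactly when $p<p_*$. We show that one such encounter can take over the whole system.

Inside the bump we place a \emph{funnel}. It accelerates one particle of the pair, the \emph{runner}, to an arbitrarily large speed. Phase volume is conserved, but it moves into the longitudinal velocity, and the transverse relative motion becomes very cold. The relative position can then be held in a tube of negligible volume, where any bounded force costs nothing in $L^p$. The pair now acts as an amplifier: the second particle, the \emph{probe}, responds to a weak external force with arbitrarily large gain. The probe uses this to align itself with each remaining particle in turn, and it kicks that particle through a force supported on a very thin set.

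Two ideas come from accelerator physics: the envelope invariant of Courant and Snyder \cite{CS}, and the redistribution of damping among modes \cite{Ro}. Theorem \ref{thm:B} follows the likelihood-ratio method of Sznitman \cite{Sz84} and Shiga and Tanaka \cite{ST}; our observation is that it needs only a second moment. The kernel in Theorem \ref{thm:C} is modelled on the crushed ice problem \cite{RT}.

\subsection{Structure and roadmap}
Section \ref{sec:pre} collects facts about smooth kernels, proves an oscillator estimate and builds the funnel. Section \ref{sec:A} proves Theorem \ref{thm:A}. Section \ref{sec:noise} proves Theorems \ref{thm:B} and \ref{thm:C}.

\subsection*{Notation and conventions}
\begin{itemize}
\item Superscripts label particles. Coordinates are written $x=(x_1,\dots,x_d)$, and $x^\perp=x-x_de_d$.
\item $\operatorname{Var}(g)$ is the total variation of a function of time.
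\item $A\lesssim B$ means $A\le CB$, where $C$ is independent of the parameter being sent to its limit. $A\asymp B$ means $A\lesssim B\lesssim A$.
\item $\omega_0\in C_c^\infty((-2,2);[0,1])$ is a fixed function equal to $1$ on $[-1,1]$.
\end{itemize}

\section{Preliminaries}\label{sec:pre}

\subsection{Smooth particle systems and the limit equations}

\begin{lemma}\label{lem:smooth}
Consider \eqref{IPS} with $\nu=0$, a force $K_0\in C_c^\infty(\R^d;\R^d)$ and initial density $f_0\in C_c^\infty$.
\begin{enumerate}[(i)]
\item For each $\delta>0$ there is $t_1>0$, independent of $N\ge4$, such that the following holds for $t,t'\le t_1$. The density of $(Z^1_t,Z^2_t)$ differs from $f_0^{\otimes2}$ by at most $\delta$ in $L^\infty$. For $l\in\{1,2,4\}$, the density of $(Z^1_t,Z^2_t,Z^3_{t'}-Z^l_{t'})$ is at most $2\|f_0\|_\infty^3$.
\item If $d\ge3$, then almost surely no difference $X^i-X^j$ ever meets $\mathbb L$.
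\end{enumerate}
\end{lemma}

\begin{proof}
(i) The vector field is Lipschitz for the norm $\max_i|z^i|$, uniformly in $N$. Hence $Z^i_t-Z^i_0$ is an $O(t)$-Lipschitz function of the initial data, and its size is $O(t(1+|V^i_0|))$. Condition on the initial data of all particles except the first two, respectively three. Each random vector in (i) is then the image of the remaining data under an $O(t_1)$-Lipschitz perturbation of an affine map of determinant one. This is a diffeomorphism with Jacobian $1+O(t_1)$. Both claims follow by changing variables.

(ii) The set of $(t,z^1,\dots,z^N)$ with $x^i-x^j\in\mathbb L$ has dimension $2dN+2-d<2dN$. Its image under the smooth backward flow is a null set.
\end{proof}

\begin{lemma}\label{lem:limit}
Fix $T>0$ and an initial density in $C_c^\infty(\R^{2d})$.
\begin{enumerate}[(i)]
\item If $\|K\|_{L^1(\R^d)}$ is small enough, then \eqref{Vl} has a unique compactly supported $C^1$ solution on $[0,T]$.
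\item If $K$ depends only on $u=(v_1,v_2)$ and $\|K\|_{L^1(\R^2)}$ is small enough, then \eqref{MV} with $\nu=1$ has a weak solution on $[0,T]$ whose $u$-marginal has a bounded density.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\mathcal E$ be a continuous field with $\sup_t\|\mathcal E_t\|_{W^{2,\infty}}\le1$. Let $\rho[\mathcal E]$ be the spatial density obtained by transporting $f_0$ in this field. The characteristics give
\[
\|\rho[\mathcal E]_t\|_{W^{2,\infty}}\le C,\qquad
\|\rho[\mathcal E]_t-\rho[\mathcal E']_t\|_\infty\le C\int_0^t\|\mathcal E_s-\mathcal E'_s\|_\infty\dd s,
\]
with $C=C(f_0,T)$. So $\mathcal E\mapsto K*\rho[\mathcal E]$ is a contraction of this set in the supremum norm when $\|K\|_1$ is small. The second estimate holds, with another constant, for any two solutions. Uniqueness follows by Gr\"onwall's inequality.

(ii) Let $K'=(K_1,K_2)$. The $u$-marginal should solve
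\[
\varrho_t=e^{t\Delta}\varrho_0-\int_0^te^{(t-s)\Delta}\operatorname{div}(\varrho_s\,K'*\varrho_s)\dd s .
\]
For small $\|K\|_1$ the right side is a contraction on a ball of $L^\infty(0,T;L^1\cap L^\infty)$. Now solve the SDE with the bounded drift $K*\varrho_t$. Its $u$-marginal is $\varrho_t$ by uniqueness for the linear equation.
\end{proof}

\subsection{An oscillator estimate}

\begin{lemma}\label{lem:osc}
Let $b>0$ be of class $C^2$ on a compact interval starting at $0$, and suppose that
$\xi''+b^{-4}\xi=c\,\xi+g+\tilde g$. Put $\mathcal J:=\xi/b+\mathrm i(b\xi'-b'\xi)$. Then
\[
\sup|\mathcal J|\le\exp\Big(\int|bb''|+b^2|c|\Big)\Big(|\mathcal J(0)|+\int b|g|+2\sup|b^3\tilde g|+\operatorname{Var}(b^3\tilde g)\Big).
\]
\end{lemma}

\begin{proof}
Let $\phi'=b^{-2}$. Differentiation gives
\[
(e^{\mathrm i\phi}\mathcal J)'=\mathrm ie^{\mathrm i\phi}\big[(b^2c-bb'')\xi/b+bg\big]+b^3\tilde g\,(e^{\mathrm i\phi})'.
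\]
Integrate the last term by parts, use $|\xi/b|\le|\mathcal J|$, and apply Gr\"onwall's inequality.
\end{proof}

\subsection{The funnel}
This subsection concerns a single point $y(t)\in\R^d$ moving in an external field. While $y_d'>0$, we use $s=y_d$ as the independent variable. The state is
\[
(q,\theta,h):=\big(y^\perp,\ (y')^\perp/y_d',\ (y_d')^2\big)\in\R^{2d-1}.
\]
The equation $y''=F(y)$ becomes
\begin{equation}\label{optics}
\partial_sq=\theta,\qquad \partial_s\theta=(F^\perp-\theta F_d)/h,\qquad \partial_sh=2F_d .
\end{equation}
The next lemma gives a cell that halves lengths, multiplies the speed by $\mu$, and contracts in the rescaled variables.

\begin{lemma}\label{lem:cell}
Let $\mu^{d+1}>2^{d-1}$. There exist $a\in\R^d$ with $a_d>0$, a field $F\in C_c^\infty(\{0<x_d<a_d\};\R^d)$, and constants $r_0,C>0$, $\kappa<1$ with the following property. Let $y''=F(y)+g(t)$ start on $\{x_d=0\}$ with $y_d'>0$, where $\|g\|_\infty\le r_0$. Suppose that initially $z:=(q,\theta,h-1)$ satisfies $|z|\le r_0$. Then $y_d$ increases to $a_d$ within time $C$, and $|y|\le C$ meanwhile. The exit state $z^+:=(2(q-a^\perp),\theta,\mu^{-2}h-1)$ satisfies
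\begin{equation}\label{contract}
|z^+|\le\kappa|z|+C\|g\|_\infty .
\end{equation}
\end{lemma}

\begin{proof}
We place four elements one after another along the reference orbit, which starts from $(0,0,1)$. Each force is specified near this orbit and cut off away from it. Let $\mathbf e$ be the unit vector in the $h$-direction. Let $\mathcal G$ be the group of matrices in $SL(2d-1,\R)$ that fix $\mathbf e$.

\emph{Step 1: straight sections.} Suppose that the reference orbit is a straight line $\bar q(s)$ with $h=1$. A force $\Lambda(s)(q-\bar q(s))$ does not change it. The linearization of \eqref{optics} is
\[
\partial_s\delta q=\delta\theta,\qquad \partial_s(\delta\theta,\delta h)=L(s)\delta q,
\]
where the smooth, compactly supported $d\times(d-1)$ matrix $L(s)$ is at our disposal. Let $\mathcal S$ be the closure of the set of transfer matrices of such sections, of any length. It is a semigroup, and we claim that it contains $\mathcal G$.

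Taking $L=0$ gives the drift $D:\delta q\mapsto\delta q+\delta\theta$. Concentrating $L$ in a short section gives every shear $T_L:(\delta\theta,\delta h)\mapsto(\delta\theta,\delta h)+L\delta q$. For $L=(-I,0)$, the product $DT_LD$ maps $(\delta q,\delta\theta,\delta h)$ to $(\delta\theta,-\delta q,\delta h)$. It has order four, so its inverse lies in $\mathcal S$. Conjugation by it gives every shear $(\delta q,\delta h)\mapsto(\delta q,\delta h)+L\delta\theta$. The two families of shears and their commutators contain all elementary transvections fixing $\mathbf e$. These generate $\mathcal G$.

\emph{Step 2: bends.} Let $\varphi\ge0$ be a smooth bump of integral one. The first bend is the force $\varphi(s)e_1$. It maps $\theta$ to $\theta+e_1/h$. Hence its transfer matrix $B_1$ sends $\mathbf e$ to a vector not parallel to $\mathbf e$. The second bend is the force $-\varphi e_1$ followed by the force $\frac12(\mu^2-1)\varphi e_d$. It brings the reference orbit to $\theta=0$, $h=\mu^2$. Call its matrix $B_2$. Neither matrix depends on the straight sections. The divergence of the vector field \eqref{optics} is $-\frac{d-1}2\partial_s\log h$, so $\det(B_2B_1)=\mu^{1-d}$.

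\emph{Step 3: assembly.} Let $\mathcal R=\operatorname{diag}(2I,I,\mu^{-2})$. By assumption $\mu^{1-d}\det\mathcal R<1$. So a multiple $M$ of $\mathcal R^{-1}$ satisfies $\det M=\mu^{1-d}$ and $\|\mathcal RM\|<1$. Perturb $M$, keeping these two properties, so that $B_2^{-1}M\mathbf e$ is not parallel to $\mathbf e$.

The group $\mathcal G$ acts transitively on the vectors not parallel to $\mathbf e$. Choose $G_2\in\mathcal G$ with $G_2B_1\mathbf e=B_2^{-1}M\mathbf e$. Then $G_1:=(B_2G_2B_1)^{-1}M$ belongs to $\mathcal G$, and $M=B_2G_2B_1G_1$. Realize $G_1$ and $G_2$ approximately by straight sections, and let $a$ be the exit point of the reference orbit. For $g=0$, the map $z\mapsto z^+$ fixes $0$ and its derivative there has norm less than one. Lipschitz dependence on $g$ gives \eqref{contract}.
\end{proof}

\begin{lemma}[Funnel]\label{lem:funnel}
There are $B\ge1$ and $r\in(0,\frac12)$, depending only on $d$, with the following property. Let $1<m<\frac{d+1}{d-1}$. There exist $\delta_m>0$, points $a^0=0,a^1,\dots$ converging to $a^\infty$, speeds $w_k$ with $w_k^{-m}\asymp2^{-k}$, and fields
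\[
F^k\in C_c^\infty(\{a^k_d<x_d<a^{k+1}_d,\ |x|<B\};\R^d),\qquad \|F^k\|_p^p\lesssim w_k^{p(2+m)-md},
\]
such that the following holds. Let $y''=\sum_kF^k(y)+g$, where $\|g\|_\infty\le\delta_m$, $y_d(0)=0$, $|y(0)|\le r$ and $|y'(0)-e_d|\le r$. Then $y_d$ increases through all the values $a^n_d$ within time $B$, and $|y|\le B$ meanwhile. At the moment when $y_d=a^n_d$,
\begin{equation}\label{exit}
2^n|y-a^n|+|y'/w_n-e_d|\to0\qquad(n\to\infty),
\end{equation}
uniformly in the initial state and in $g$.
\end{lemma}

\begin{proof}
Use the cell with $\mu=2$ for $k<k_0$, and the cell with $\mu=2^{1/m}$ for $k\ge k_0$. Both values are admissible. If $(F,a,\mu)$ is the cell used at step $k$, set
\[
F^k(x)=2^kw_k^2F(2^k(x-a^k)),\qquad a^{k+1}=a^k+2^{-k}a,\qquad w_{k+1}=\mu w_k,\qquad w_0=1 .
\]
In the units of cell $k$, the perturbation has size $2^{-k}w_k^{-2}\|g\|_\infty$. Choose $r$ using the first cell only. Take $k_0$ so large, and $\delta_m$ so small, that \eqref{contract} brings the state into the ball required by the second cell and keeps it there. Increase $k_0$ so that the cells with $k\ge k_0$ have total size and transit time at most one. Then $B$ does not depend on $m$. Iterating \eqref{contract} gives \eqref{exit}. The $L^p$ bound follows by scaling.
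\end{proof}

\section{Proof of Theorem \ref{thm:A}}\label{sec:A}

Throughout this section $\nu=0$ and $d\ge3$.

\subsection{Reduction to one value of $N$}

\begin{proposition}\label{prop:step}
There is $c_*=c_*(d,f_0)>0$ with the following property. Let $K_0\in C_c^\infty(\R^d;\R^d)$, $p\in[1,p_*)$ and $\delta\in(0,1)$. For every large $N$ there is $K_1\in C_c^\infty(\R^d;\R^d)$ with
\begin{equation}\label{small}
\|K_1\|_1+\|K_1\|_p\le\delta,\qquad \supp K_1\subset\Sigma_\delta:=\{|x^\perp|\le\delta\}\cup\{|x|\ge1/\delta\},
\end{equation}
such that the system with force $K_0+K_1$ behaves as follows. With probability at least $c_*$, all particles but two have speed at least $1/\delta$ at all times $t\ge\delta$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Take $p_n\uparrow p_*$ and $K^{(0)}=0$. Given $K^{(n-1)}$ and $\delta_n$, apply the proposition with $(K^{(n-1)},p_n,\delta_n)$. This gives $N_n>N_{n-1}$ and a new smooth force $K^{(n)}$. By Lemma \ref{lem:smooth}(ii) we can choose $\delta_{n+1}\le\delta_n/2$ so small that the following holds for every $N\le N_n$. With probability at least $1-2^{-n}c_*$, no difference $X^i-X^j$ in the system with force $K^{(n)}$ enters $\Sigma_{\delta_{n+1}}$ during $[0,n]$.

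Let $K=\lim K^{(n)}$. By \eqref{small}, $K\in L^p$ for all $p<p_*$. The sequence is locally eventually constant off $\mathbb L$, so $K$ is smooth there. Since $\|K\|_1\le2\delta_1$, Lemma \ref{lem:limit} gives (i) if $\delta_1$ is small. On the event just described, the solution for $K^{(n)}$ is the unique solution for $K$ on $[0,n]$. Letting $n\to\infty$ gives (ii). Taking $N=N_n$ gives (iii) with $c=c_*/2$.
\end{proof}

The rest of the section proves Proposition \ref{prop:step}. After a change of the time unit, we may assume that
$f_0(x_0,v_0)f_0(x_0,v_0+e_d)>0$ for some $(x_0,v_0)$. Let $\supp f_0\subset\{|x|,|v|\le R-1\}$ and $\supp K_0\subset\{|x|\le R_0\}$.

We fix $m\in(1,\frac{d+1}{d-1})$ and $\beta\in(0,1)$ such that, with
\[
\alpha_1:=2+m-\tfrac32\beta(1+m),\qquad \alpha_2:=1+m-md+\tfrac{d-1}2\beta(1+m),
\]
we have
\begin{equation}\label{expo}
p(2+m)<md,\qquad \alpha_1>0,\qquad \alpha_2+p\alpha_1<0,\qquad 2<\beta(1+m)<2m .
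\end{equation}
To see that this is possible, first take $m=\frac{d+1}{d-1}$ and $\beta(1+m)=\frac23(2+m)$. Then $\beta<1$, $\alpha_1=0$, $\alpha_2=-\frac13$, and the last condition holds. The first reads $p<\frac{d(d+1)}{3d-1}$, and this bound is at least $p_*$ for $d\ge3$. Now decrease $m$ slightly, keeping $\alpha_1=0$, and then decrease $\beta$ slightly.

The other parameters are chosen in the order
\[
t_0,\quad N,\quad \gamma,\quad U,\quad \tau,\quad M,\quad \eta,\quad G,\quad n .
\]
Each may depend on all the earlier ones.

\subsection{Creation of a fast pair}
We call the system with force $K_0$ the \emph{background}. Choose $t_0\le\delta/4$ so small that the following hold on $[0,3t_0]$, for all $N\ge4$. All positions and speeds are at most $R$. Relative velocities change by at most $r/3$. The density bounds of Lemma \ref{lem:smooth}(i) hold. The two-particle density is bounded below near $(x_0,v_0+e_d,x_0,v_0)$, with a bound and a neighbourhood that depend only on $f_0$.

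For a small constant $\vartheta=\vartheta(d,f_0)$, define $\eps,\rho,\rho'$ by
\[
N^2t_0\eps^{d-1}=\vartheta,\qquad \rho=100BR\eps,\qquad \rho'=\eps^{3/2}/N .
\]
Shrink the funnel by the factor $\eps$ and move its entrance to $o:=3B\eps e_1$. Its first $n$ cells give the field
\[
F(x):=\eps^{-1}\sum_{k<n}F^k\big((x-o)/\eps\big),\qquad \supp F\subset\{|x-o|<B\eps\}.
\]
From now on $a^n$ denotes the image of the old point $a^n$, and $a:=\lim a^n$. Thus $|a|\le4B\eps$. By \eqref{expo} and $p<p_*$, uniformly in $n$,
\begin{equation}\label{costF}
\|NF\|_p^p\lesssim N^p\eps^{d-p}\asymp N^{p-2(d-p)/(d-1)}\to0\qquad(N\to\infty).
\end{equation}

For $i<j$, let $\Omega_{ij}$ be the event that the background satisfies the following.
\begin{enumerate}[(a)]
\item At some time in $[t_0/2,t_0]$, the difference $y=X^i-X^j$ satisfies $|y-o|<r\eps/3$ and $|y'-e_d|<r/3$. In that case $y_d$ vanishes at a unique time $t_*\le2t_0$. At that time $|y-o|\le r\eps$ and $|y'-e_d|\le r$.
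\item Every other pair stays at distance greater than $\rho$ during $[0,2t_0]$.
\item At time $t_*$ we have $|(X^k-X^j)^\perp|>\rho$ for all $k\ne i,j$.
\end{enumerate}
These events are disjoint. Let $\Omega$ be the part of their union on which also
\begin{enumerate}[(a)]\setcounter{enumi}{3}
\item no difference $X^k-X^l$ comes within $\rho'$ of the five lines $\iota a+\mathbb L$, $\iota\in\{0,\pm1,\pm2\}$, during $[0,2t_0]$.
\end{enumerate}

\begin{lemma}\label{lem:nucl}
There is $c_*=c_*(d,f_0)>0$ such that $\PP(\Omega)\ge3c_*$ for large $N$.
\end{lemma}

\begin{proof}
Here $c$ and $C$ depend only on $d$ and $f_0$. The expected time that the pair $(1,2)$ spends in the set described in (a) is at least $ct_0\eps^d$. Each trajectory spends a time at most $C\eps$ there. So (a) has probability at least $ct_0\eps^{d-1}$.

If (a) holds, then $|X^1-X^2|\le\rho$ on $[t_*,t_*+\eps]$. If (b) fails for a given pair, that pair is within $2\rho$ on a time interval of length $\eps$. Integrate the bound of Lemma \ref{lem:smooth}(i) over both times. The joint probability is at most $C\eps^{-2}t_0^2\eps^{2d}$. In the same way, the probability that (a) holds and (c) fails for a given $k$ is at most $C\eps^{-1}t_0\eps^{2d-1}$. Hence
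\[
\PP(\Omega_{12})\ge\frac{\vartheta}{N^2}\Big(c-C\vartheta-\frac{C\vartheta}{Nt_0}\Big).
\]
Choose $\vartheta$ small and sum over the pairs.

A difference that comes within $\rho'$ of a line stays within $2\rho'$ of it for a time $\rho'/(2R)$. So (d) fails with probability at most $CN^2(\rho')^{d-2}$. This is $O(N^{-1/2})$ for $d=3$ and $O(\eps^3)$ for $d\ge4$.
\end{proof}

Fix a large $N$. The force $K_1$ will be $NF$ plus a remainder. For large $n$, the remainder will be supported in the union of the sets
\begin{equation}\label{rest}
\{|x|>3R\}\qquad\text{and}\qquad\{|x_d|>a^n_d,\ \operatorname{dist}(x,\pm a+\mathbb L)<\rho'/4\}.
\end{equation}
This already determines the dynamics on $\Omega$ until the pair leaves the funnel. Relabel the pair as the runner $Y=X^1$ and the probe $P=X^2$, and put $y=Y-P$. Call $X^3,\dots,X^N$ the \emph{targets}.

Before $t_*$ no difference meets $\supp K_1$, so the system follows the background. For the sets \eqref{rest} this follows from (d) and $|X^k|\le R$. The other pairs avoid $\supp F$ by (b). The difference $y$ avoids it because $y_d<0$. The difference $-y$ avoids it because, with $\Delta=t_*-t$,
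\[
|y+o|\ge|2o-\Delta e_d|-r\Delta-r\eps>B\eps .
\]

After $t_*$, and until another contact with $\supp K_1$ occurs, $y''=F(y)+g$ with $|g|\le2\|K_0\|_\infty$. Only the runner feels $F$. Lemma \ref{lem:funnel} applies since $\eps$ is small. So $y$ reaches $\{x_d=a^n_d\}$ at a time $t_n\le t_*+B\eps\le2t_0$, and $|y|\le4B\eps$ meanwhile.

During this time the runner changes the acceleration of any other particle by $O(1/N)$. By Gr\"onwall's inequality, the probe and the targets stay within $O(\eps^2/N)=o(\rho')$ of their background positions. By (b), (c) and (d),
\begin{equation}\label{sep}
|X^k-X^l|\ge\rho/2,\qquad |(P-X^k)^\perp|\ge\rho/2\qquad(k\ne l,\ k,l\ge3),
\end{equation}
and all differences among these $N-1$ particles stay at distance at least $\rho'/2$ from the five lines. Also $|(Y-X^k)^\perp|\ge\rho/2-4B\eps$. Hence no other contact occurs before $t_n$.

As $n\to\infty$, the positions of these $N-1$ particles at time $t_n$ converge. In the limit the vectors $(X^k-X^l-\iota a)^\perp$ are nonzero. By Fubini's theorem, almost every orthonormal basis of $e_d^\perp$ makes all their coordinates nonzero, almost surely on $\Omega$. From now on $e_1,\dots,e_{d-1}$ denotes such a basis; the funnel stays where it is. There is then $\gamma\in(0,1)$ such that, for all large $n$ and with probability at least $c_*$, the event $\Omega$ holds and at time $t_n$
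\begin{equation}\label{gap}
|(X^k-X^l-\iota a)_1|\ge\gamma,\quad |(X^k-X^l-\iota a)_2|\ge\gamma\qquad(k\ne l,\ k,l\ge2,\ |\iota|\le2).
\end{equation}

Let $\mathcal C$ be the compact set of states of the probe and the targets that satisfy \eqref{sep} and \eqref{gap} and have positions and speeds at most $R$. The rest of the argument is deterministic and uniform over $\mathcal C$. We reset the clock so that $t_n=0$, and write $x^P,x^k$ for the positions at that time.

\subsection{An ideal probe}
We first let the probe obey a law of our choice. Put $D:=20(R+R_0+1/\delta)$ and $\ell:=\gamma/8$. Let $U$ be large, depending only on the constants fixed so far, as required in Section \ref{sec:end}.

Choose a smooth route $\Gamma:\R\to\R^d$ that vanishes on $(-\infty,1]$. It runs along the three segments
\[
0\ \to\ De_d\ \to\ De_d-2De_1\ \to\ De_d-2De_1+De_2,
\]
pausing at the corners, and then moves forever in the direction $e_1$. On this last leg we require
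\[
\Gamma(\sigma)=(\sigma-\sigma_0)e_1+De_2+De_d\qquad(\sigma\ge\sigma_0-D)
\]
for some $\sigma_0$. Put $\chi(\sigma):=\omega_0(2(\sigma-\sigma_0)/D)$, $\sigma_1:=\sigma_0+D$ and $T_1:=2\sigma_1\tau$.

Let $\omega_1(x^\perp)$ be a cutoff equal to $1$ for $|x^\perp-De_2|\le D/4$ and supported in $\{|x^\perp-De_2|<D/2\}$. Let $b_0:\R\to[0,1]$ be smooth, equal to $0$ on $[-\ell,\ell]$ and to $1$ outside $(-2\ell,2\ell)$. Put $b_\eta:=\eta+(1-\eta)b_0$ for $\eta\in(0,1)$. Let $\varphi\ge0$ be smooth, supported in $(-\ell,\ell)$, with integral one. Define the \emph{sensor} and the \emph{kick} by
\begin{align*}
S(x)&:=-\big(b_\eta(x_1)^{-4}-1\big)\,x_d\,\omega_1(x^\perp)\,\omega_0(x_d/M),\\
H(x)&:=-\frac U\tau\,\varphi(x_1)\,x_2\,\omega_1(x^\perp)\,\omega_0\big(x_d/(M\eta)\big)\,e_2 .
\end{align*}
The \emph{ideal system} for $P=X^2$ and the targets is
\begin{equation}\label{ideal}
\begin{aligned}
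P''&=\frac1N\sum_{k\ge3}K_0(P-X^k)+\tau^{-2}\Gamma''(t/\tau)+\chi(t/\tau)\sum_{k\ge3}S(P-X^k)\,e_d,\\
(X^k)''&=\frac1N\sum_{l\ge2,\,l\ne k}K_0(X^k-X^l)+H(P-X^k).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:ideal}
For every small $\tau$ there is $M$, independent of $\eta$, such that every solution of \eqref{ideal} starting in $\mathcal C$ satisfies, on $[0,T_1]$,
\begin{gather}
X^k=x^k+O(\tau),\qquad P^\perp=(x^P+\Gamma(t/\tau))^\perp+O(\tau),\label{frozen}\\
V^k(T_1)=V^k(0)-U(D+x^P_2-x^k_2)e_2+O(\tau),\qquad P_1'(T_1)=\tau^{-1}+O(1).\label{kick}
\end{gather}
The constants in $O(\cdot)$ do not depend on $\tau$, $M$ or $\eta$.
\end{lemma}

\begin{proof}
The sensor acts only along $e_d$ and the kick only along $e_2$. This gives the claims about $P$, and the claim \eqref{frozen} for every coordinate of $X^k$ except the second.

Put $\zeta^k=(P-X^k)_1$. On the first two legs $|(P-X^k)_2|<D/2$, and on the third leg $\zeta^k<-D$. So no target is kicked before the last leg. There the \emph{windows} $\{t:|\zeta^k|\le2\ell\}$ are intervals, and they are disjoint by \eqref{gap}. In the window of target $k$ we have
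\[
\chi=1,\qquad (\zeta^k)'=\tau^{-1}+O(1),\qquad (\zeta^k)''=O(1).
\]
The total impulse of $H$ on a target is therefore $O(1)$. This completes \eqref{frozen}, and it shows that $\omega_1=1$ in each window.

In the window of target $k$, put $\xi=(P-X^k)_d$ and $b(t)=b_\eta(\zeta^k(t))$. As long as $|\xi|\le M$,
\[
\xi''+b^{-4}\xi=\xi+g,\qquad |g|\le2\|K_0\|_\infty .
\]
We have $b\le1$, and $b''$ is bounded independently of $\eta$. Lemma \ref{lem:osc} gives $\sup|\mathcal J|\le C_\tau(1+|\mathcal J_{\rm in}|)$, where $\mathcal J_{\rm in}$ is the value at the start of the window. The constant $C_\tau$ does not depend on $\eta$ or $M$. At both ends of the window, $|\mathcal J|^2=\xi^2+\xi'^2$. Between the windows, $P_d''$ is bounded independently of $\eta$ and $M$. Induction over the $N-2$ windows gives a bound on $|\mathcal J|$ that is independent of $\eta$ and $M$. Take $M$ larger than this bound. Then $|\xi|<Mb$ in every window.

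When $|\zeta^k|\le\ell$ we have $b=\eta$, and so $|\xi|<M\eta$. The last cutoff in $H$ thus equals one during the whole kick. Integrating $H$ in time gives \eqref{kick}.
\end{proof}

Fix $\tau$ small, with $T_1\le\delta/2$, and fix the corresponding $M$. The function $H$ is bounded uniformly in $\eta$, and its support has measure $O(\eta)$. Fix $\eta$ so that $\|NH\|_1+\|NH\|_p\le\delta/4$.

For small $\tau$, the ideal solutions have the following margins on $[0,T_1]$.
\begin{enumerate}[(M1)]
\item A difference $x$ of two targets satisfies $|x|\ge\rho/3$ and $|x_1-\iota a_1|\ge3\gamma/4$ for $|\iota|\le2$.
\item A difference $P-X^k$ has length at least $\rho/3$ and stays at distance at least $\gamma/2$ from the five lines.
\item For $t/\tau\ge\sigma_0-D$ we have $|P-X^k|>D/2>R_0$.
\end{enumerate}
All three follow from \eqref{sep}, \eqref{gap} and \eqref{frozen}. For the distance to the lines in (M2), use the second coordinate on the first two legs and the last leg, and the first coordinate on the third leg. For the length, use \eqref{sep} on the first leg and $P_d=x^P_d+D+O(\tau)$ on the second.

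\subsection{Realization by pair forces}
The route and the sensor in \eqref{ideal} are not admissible pair forces. We now produce them with the help of the runner.

Write $w=w_n$ and $\eps_n=2^{-n}\eps\asymp w^{-m}$. For $x\in\R^d$ put
\[
\hat s=\frac{x_d-a^n_d}{\eps_n},\qquad \hat q=\frac{(x-a^n)^\perp}{\eps_n},\qquad
\sigma=\frac{x_d-a^n_d}{w\tau},\qquad b=(1+\hat s)^{\beta/2}.
\]
Let $\hat s_1=\sigma_1w\tau/\eps_n\asymp w^{1+m}$. Let $\psi\in C_c^\infty((0,\hat s_1+1);[0,1])$ equal $1$ on $[1,\hat s_1]$. Define the \emph{guide} $\Theta$ and the \emph{engine} $E$ to be zero for $\hat s\le0$, and otherwise
\begin{align*}
\Theta(x)&:=-\frac{w^2}{\eps_n}\,\psi(\hat s)\,b^{-4}\,\hat q\ \omega_0(|\hat q|/b),\\
E(x)&:=\tau^{-2}\Gamma''(\sigma)\,\omega_0(|\hat q|/b)-G\chi(\sigma)\Theta_1(x)\,e_d .
\end{align*}
The force of Proposition \ref{prop:step} is
\begin{equation}\label{K1}
K_1(x):=N\Big(F(x)+\Theta(x)+E(x)+E(-x)-G^{-1}S(x)e_1+H(-x)\Big).
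\end{equation}

\emph{Step 1: size and support.} The fields $\Theta$ and $E$ are supported in the tube
$\{0<\hat s<\hat s_1+1,\ |\hat q|\le2b\}$. Its radius is $O(w^{-m+\beta(1+m)/2})$ and its volume is $O(w^{\alpha_2})$. Both tend to zero by \eqref{expo}. Moreover,
\[
\|\Theta\|_p^p\lesssim w^{p(2+m)-md}\int_0^{\hat s_1+1}(1+\hat s)^{\beta(d-1-3p)/2}\dd\hat s
\lesssim\big(w^{p(2+m)-md}+w^{\alpha_2+p\alpha_1}\big)\log w\to0 .
\]
Hence $\|E\|_p\to0$ as $n\to\infty$ for fixed $G$. These estimates and \eqref{costF} also hold with $p=1$. The term $NG^{-1}S$ is small for large $G$. The functions $S$ and $H$ vanish for $|x|\le D/2$. So \eqref{small} and \eqref{rest} hold if we take $G$ large and then $n$ large.

\emph{Step 2: the equations of motion.} We claim that, for $G$ large and then $n$ large, the probe and the targets stay on $[0,T_1]$ within any prescribed distance $\delta'>0$ of the ideal solution, in position and velocity. We may take $\delta'$ much smaller than the margins (M1)--(M3).

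Work up to the first time at which one of the following fails: this closeness; $|(y-a)^\perp|\le\delta'$; $|y'-we_d|\le w/2$; $|\hat q|\le b$ while $\hat s\le\hat s_1+1$. Here $\hat s,\hat q,\sigma,b$ are evaluated at $y$. By \eqref{exit}, all four conditions hold strictly at time $0$.

On this time interval we can list the interactions. By (M1), two targets interact only through $K_0$. By (M2), the probe and a target interact only through $K_0$, $S$ and $H$. Since $S$ and $H$ are supported in $\{x_2>0\}$, the sensor acts only on the probe and the kick only on the target.

The differences $\pm(Y-X^k)$ avoid the tube and its mirror image, by (M2) and $|(y-a)^\perp|\le\delta'$. The remaining terms of $K_0+K_1$ have supports bounded independently of $n$, and the runner leaves their range in time $O(1/w)$. During that time $\rho/4\le|(Y-X^k)^\perp|<D/2$. So the runner and a target interact only through $K_0$, and only for a time $O(1/w)$.

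Finally, $K_1$ gives the runner the acceleration $\Theta(y)+E(y)$ and the probe the acceleration $E(y)$. The engine cancels in the relative motion:
\begin{equation}\label{rel}
y''=\Theta(y)+g,\qquad g=G^{-1}\sum_{k\ge3}S(P-X^k)\,e_1+g^0 .
\end{equation}
Here $g^0$ is the difference of the $K_0$-accelerations of the runner and the probe. The function $g$ is built from fixed smooth, compactly supported functions. Their arguments travel a bounded distance inside the supports. Hence
\begin{equation}\label{BV}
\sup|g|+\operatorname{Var}(g)\le C\qquad\text{uniformly in }n.
\end{equation}
Since $\Theta_d=0$, we get $y_d'=w(1+o(1))$ and therefore $\sigma=t/\tau+o(1)$. Thus the position in the tube serves as a clock.

\emph{Step 3: the pair stays cold.} In the time variable $wt/\eps_n$, and while $\hat s\le\hat s_1+1$, equation \eqref{rel} reads
\[
\hat q''+b^{-4}\hat q=(1-\psi)b^{-4}\hat q+\eps_nw^{-2}g^\perp,\qquad \hat s'=1+o(1),\qquad |\hat s''|\lesssim w^{-2-m}.
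\]
We apply Lemma \ref{lem:osc} to each component, with $\tilde g=\eps_nw^{-2}g^\perp$. We have
\[
\int|bb''|\lesssim\int_0^{\hat s_1+1}\big[(1+\hat s)^{\beta-2}+w^{-2-m}(1+\hat s)^{\beta-1}\big]\dd\hat s\lesssim1,\qquad
\int(1-\psi)b^{-2}\lesssim1 .
\]
Since $b$ is increasing, \eqref{BV} gives $\sup|b^3\tilde g|+\operatorname{Var}(b^3\tilde g)\lesssim w^{-\alpha_1}$. Also $\mathcal J(0)=o(1)$ by \eqref{exit}. Hence $\sup|\mathcal J|=o(1)$. As $|b'|\lesssim b^{-1}$, this gives
\[
|\hat q|=o(b),\qquad |(y')^\perp|=o(w/b).
\]
For $\sigma\ge1$ we have $w/b\lesssim w^{1-\beta(1+m)/2}\to0$. Beyond the end of the tube $g=0$, because the windows are over and (M3) holds. Therefore
\begin{equation}\label{cold}
(y-a)^\perp=o(1)\ \text{ throughout},\qquad (y')^\perp=o(1)\ \text{ for }\sigma\ge1 .
\end{equation}
In particular, none of the last three conditions of Step 2 can be the first to fail.

\emph{Step 4: amplification.} When $\chi(\sigma)\ne0$, the runner is far away and (M3) applies, so $g^0=0$. By \eqref{rel},
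\[
-G\chi(\sigma)\Theta_1(y)=\chi(\sigma)\sum_{k\ge3}S(P-X^k)-G\chi(\sigma)\,y_1'' .
\]
The weak force $G^{-1}S$ has been multiplied by $G$. Integration by parts and \eqref{cold} show that $\int_0^t\chi(\sigma)y_1''=o(1)$, uniformly in $t$.

Recall that $\sigma=t/\tau+o(1)$. The probe and the targets thus satisfy the time-integrated form of \eqref{ideal} up to an error $O(1/G)+o(1)$, where $o(1)\to0$ as $n\to\infty$ for fixed $G$. The vector field of \eqref{ideal} is Lipschitz and does not depend on $G$ or $n$. By Gr\"onwall's inequality, the distance to the ideal solution is at most $\delta'/2$ for $G$ large and then $n$ large. So the first condition cannot fail either, and the claim of Step 2 is proved.

\subsection{End of the proof of Proposition \ref{prop:step}}\label{sec:end}
At time $T_1$ the true system satisfies \eqref{frozen}, \eqref{kick} and (M1) up to the error $\delta'$. The support of $K_0+K_1$ lies in $\{|x_1|<D/4,\ |x_2|<2D\}$.

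Consider the motion after $T_1$ in which the runner and the probe move freely and the targets interact only through $K_0$. We check that it is the true motion. By \eqref{kick}, for one unit of time,
\[
V^k_2-V^l_2=U(x^k_2-x^l_2)+O(1),
\]
and all other velocity components of the targets are $O(1)$. These constants depend only on $R$ and $\|K_0\|_\infty$. By \eqref{gap}, for $U$ large, each $|X^k_2-X^l_2|$ increases at rate at least $U\gamma/2$. It exceeds $2D$ within time $4D/(U\gamma)$. After that the targets move freely and keep separating.

During this short time the other coordinates move by $O(1/U)$. By (M1), for $U$ large, a difference $x$ of two targets keeps $|x|\ge\rho/4$ and $|x_1-\iota a_1|\ge\gamma/2$. So it never meets $\supp K_1$.

The runner and the probe are ahead of every target by more than $D/2$ in the first coordinate. By \eqref{kick} and \eqref{cold} they move in that direction with speed $\tau^{-1}+O(1)$. So they never interact with a target again. They do not interact with each other, since $y_d$ has passed the end of the tube and is increasing.

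This is therefore the true motion. Every target has speed at least $UD/2\ge1/\delta$ from time $T_1$ on. In the original clock this time is at most $2t_0+T_1\le\delta$. The state at time $t_n$ belongs to $\mathcal C$ with probability at least $c_*$, and the proposition follows. \qed

\section{The $L^2$ Threshold for the Noisy System}\label{sec:noise}

In this section $\nu=1$.

\subsection{Proof of Theorem \ref{thm:B}}
\emph{Step 1: the likelihood ratio.} On the path space of $N$ particles, put
\[
\Delta^i_t:=\frac1{\sqrt2}\Big(\frac1N\sum_{j\ne i}K(Z^i_t-Z^j_t)-(K*\mu_t)(Z^i_t)\Big)
=\frac1N\sum_{j\ne i}k_t(Z^i_t,Z^j_t)+O(1/N).
\]
The event $\mathcal A=\{\sum_i\int_0^T|\Delta^i_t|^2\dd t<\infty\}$ has full $\bP^{\otimes N}$-measure. Under $\bP^{\otimes N}$ define
\[
L_N:=\exp\Big(\sum_i\int_0^T\Delta^i_t\cdot\mathrm dW^i_t-\frac12\sum_i\int_0^T|\Delta^i_t|^2\dd t\Big),\qquad \E L_N\le1 .
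\]
Stop a weak solution of \eqref{IPS} when $\sum_i\int|\Delta^i|^2$ reaches a given level. Girsanov's theorem removes $\Delta$ up to this time, and the equation with the bounded drift $K*\mu_t$ is weakly unique. Letting the level tend to infinity gives the standard identity \cite[Chapter 7]{LS}
\begin{equation}\label{girs}
\mathbf 1_{\mathcal A}\,\bP^{N,N}=L_N\,\bP^{\otimes N}.
\end{equation}

\emph{Step 2: its limit in law.} Let $\bar h$ be the kernel of $A^*A$. We claim that under $\bP^{\otimes N}$,
\begin{equation}\label{LAN}
\log L_N=\frac1N\sum_{i\ne j}\big(h-\tfrac12\bar h\big)(Z^i,Z^j)-\frac12\|A\|_{\rm HS}^2+o(1)\quad\text{in probability}.
\end{equation}
The $O(1/N)$ part of $\Delta^i$ is negligible. The stochastic integral gives the sum of $h$. The quadratic term is
\[
\frac1{N^2}\sum_i\sum_{j,l\ne i}\int_0^Tk_t(Z^i_t,Z^j_t)\cdot k_t(Z^i_t,Z^l_t)\dd t .
\]
Suppose first that $k$ is bounded. The terms with $j=l$ converge to $\|A\|_{\rm HS}^2$ by the law of large numbers. For $j\ne l$, subtract the mean in $Z^i$, which is $\bar h(Z^j,Z^l)$. What remains is centered in each of its three variables, so its contribution has variance $O(1/N)$.

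In general, approximate $k$ in $L^2(\mathrm dt\,\mu_t\,\mu_t)$ by a bounded $k'$ that is centered in the second variable. By orthogonality,
\[
\E\sum_i\int_0^T\Big|\frac1N\sum_{j\ne i}(k-k')_t(Z^i_t,Z^j_t)\Big|^2\dd t\le\|k-k'\|_{L^2}^2 .
\]
So the quadratic term is continuous in $k$ with values in $L^1$, uniformly in $N$. The same is true of the right side of \eqref{LAN}, since $h$ and $\bar h$ are centered in both variables and depend continuously on $k$ in $L^2$. This proves \eqref{LAN}.

Let $\xi$ be the isonormal Gaussian process on $\mathbb H$, and let $I_2$ be its double Wiener integral. By the limit theorem for degenerate $U$-statistics \cite{DM},
\begin{equation}\label{joint}
\Big(L_N,\frac1{\sqrt N}\sum_i\varphi(Z^i)\Big)\Longrightarrow(L,\xi(\varphi)),\qquad
\log L=I_2(h-\tfrac12\bar h)-\tfrac12\|A\|^2_{\rm HS}.
\end{equation}

\emph{Step 3: no mass is lost.} Let $\Pi_t$ be conditional expectation given the path up to time $t$. Put $\lambda(s)=\iint|k_s|^2\mathrm d\mu_s\mathrm d\mu_s$, which is integrable on $[0,T]$. It\^o's isometry and the Cauchy--Schwarz inequality give
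\[
\|\Pi_tA\varphi\|^2\le\int_0^t\lambda(s)\|\Pi_s\varphi\|^2\dd s .
\]
By Gr\"onwall's inequality, $A$ has no nonzero complex eigenvalue. So $I-A$ is invertible, and its Carleman--Fredholm determinant $\det_2(I-A)$ equals one. The formula for linear transformations of Gaussian measures \cite[Section 6.4]{Bo} states that, under the density $|\det_2(I-A)|\,L$, the field $\xi$ has the law of $\varphi\mapsto\xi((I-A^*)^{-1}\varphi)$. In particular $\E L=1$.

Since $\E L_N\le1$, it follows from \eqref{joint} that $\E L_N\to1$ and that $(L_N)$ is uniformly integrable. By \eqref{girs}, $\|\bP^{N,N}-L_N\bP^{\otimes N}\|_{\rm var}\to0$. The central limit theorem now follows from \eqref{joint}.

\emph{Step 4: chaos.} Let $\mathbf Q$ be the probability proportional to $(L_N\wedge M)\bP^{\otimes N}$. By uniform integrability, $\limsup_N\|\mathbf Q-\bP^{N,N}\|_{\rm var}\to0$ as $M\to\infty$. For large $M$ and $N$, the law $\mathbf Q$ is symmetric and has relative entropy at most $\log(2M)$ with respect to $\bP^{\otimes N}$. By superadditivity, its $k$-particle marginal has relative entropy at most $(2k/N)\log(2M)$. Apply Pinsker's inequality, let $N\to\infty$, and then let $M\to\infty$. \qed

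\subsection{Proof of Theorem \ref{thm:C}}
We use kernels of the form
\[
K=(-\nabla\Phi(u),\,J(u),\,0,\dots,0),\qquad \Phi\text{ even},\quad J\ge0 .
\]
The planar components $U^i=(V^i_1,V^i_2)$ then form an autonomous gradient diffusion, with energy $\mathcal E=\frac1N\sum_{i<j}\Phi(u^i-u^j)$.

\begin{lemma}\label{lem:ice}
Let $\Phi_0,J_0\in C_c^\infty(\R^2)$ be as above, and let $p\in[1,2)$ and $\delta\in(0,\frac14)$. For every large $N$ there are an even $\Phi_1$ and a nonnegative $J_1$ in $C_c^\infty(\{|u|<\delta\})$ with $\|\nabla\Phi_1\|_p+\|J_1\|_p\le\delta$, such that the system with $\Phi=\Phi_0+\Phi_1$ and $J=J_0+J_1$ satisfies
\[
\PP\Big(\frac1N\sum_{j\ne1}\int_0^\delta J(U^1_t-U^j_t)\dd t\ge\frac1\delta\Big)\ge1-\delta .
\]
\end{lemma}

\begin{proof}
Let $\phi:(\R^2)^N\to[0,1]$ be Lipschitz, equal to $1$ when $\min_{j\ne1}|u^1-u^j|\le\delta/8$ and to $0$ when this minimum is at least $\delta/4$. Fix $N$ so large that $\E\phi(U_0)\ge1-\delta^2$. For small $a>0$ put $\eps=a^{4/(2-p)}$ and $\Lambda=3\log(a/\eps)$. Define
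\[
\Phi_1(u)=-N\Lambda\sum_c\omega_0\Big(\frac{|u-c|}\eps\Big),\qquad
J_1(u)=\frac N{a^2}\sum_c\omega_0\Big(\frac{|u-c|}{2\eps}\Big),
\]
where $c$ runs over the points of $a\mathbb Z^2$ with $|c|<\delta/2$. As $a\to0$,
\[
\|\nabla\Phi_1\|_p^p\lesssim\Lambda^pa^{-2}\eps^{2-p}\to0,\qquad \|J_1\|_p^p\lesssim a^{-2p-2}\eps^2\to0 .
\]

Let $\varrho_t$ be the density of $U_t$. Put $g_t=(\varrho_te^{\mathcal E})^{1/2}$ and $I(t)=4\int|\nabla g_t|^2e^{-\mathcal E}$. The free energy $\int\varrho_t(\log\varrho_t+\mathcal E)$ decreases at rate $I(t)$. We have $|\mathcal E|\lesssim\log(1/a)$. The drift is bounded by a power of $1/a$, and hence so is the second moment at time $1$. It follows that $\int\varrho_1\log\varrho_1\ge-C\log(1/a)$. Therefore
\begin{equation}\label{fisher}
\int_0^1I(t)\dd t\lesssim\log(1/a).
\end{equation}
Since $|\frac{\mathrm d}{\mathrm dt}\E\phi(U_t)|\lesssim I(t)^{1/2}$, we get $\E\phi(U_t)\ge1-\delta^2-o(1)$ for $t\le a$.

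Let $\mathcal U$ be the set where $\phi>0$ and $u^1-u^j\notin\supp\Phi_1$ for all $j\ne1$. Fix $u^2,\dots,u^N$ and tile the $u^1$-plane by squares of side $3a$. A square $Q$ that meets $\mathcal U$ contains a disc $Q'$ of radius $\eps$ centered at some $u^j+c$. Poincar\'e's inequality, applied on the dyadic scales between $\eps$ and $a$, gives
\[
\int_Qg_t^2\lesssim a^2\log(a/\eps)\int_Q|\nabla_{u^1}g_t|^2+(a/\eps)^2\int_{Q'}g_t^2 .
\]
Up to a factor independent of $u^1$, the weight $e^{-\mathcal E}$ is $\gtrsim1$ everywhere, $\lesssim1$ on $\mathcal U$, and $\gtrsim e^\Lambda$ on $Q'$. Summing over the squares and integrating in the other variables, we obtain
\[
\PP(U_t\in\mathcal U)\lesssim a^2\log(1/a)\,I(t)+\eps/a .
\]
By \eqref{fisher}, $a^{-1}\int_0^a\PP(U_t\in\mathcal U)\dd t\to0$.

Consider the fraction of $[0,a]$ during which $U^1-U^j\notin\supp\Phi_1$ for all $j\ne1$. For small $a$ its expectation is at most $2\delta^2$. With probability at least $1-4\delta^2\ge1-\delta$ it is at most one half. As $J_1=Na^{-2}$ on $\supp\Phi_1$, the quantity in the lemma is then at least $1/(2a)$.
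\end{proof}

We iterate the lemma with $p_n\uparrow2$ and $\delta_{n+1}\le\delta_n/2$. This gives smooth kernels $K^{(n)}$ and integers $N_n\uparrow\infty$. For a smooth kernel, almost surely no difference $U^i-U^j$ vanishes, by Girsanov's theorem and the polarity of points in the plane. We may thus choose $\delta_{n+1}$ so that, for all $N\le N_n$, the system with kernel $K^{(n)}$ keeps all $|U^i-U^j|>\delta_{n+1}$ on $[0,n]$ with probability at least $1-2^{-n}$.

The limit $K=\lim K^{(n)}$ is compactly supported, smooth off the origin, and in $L^p(\R^2)$ for all $p<2$. On the event just described, the solutions for $K$ and $K^{(n)}$ agree on $[0,n]$. Hence \eqref{IPS} has a unique global strong solution for every $N$. If $\delta_1$ is small, Lemma \ref{lem:limit}(ii) gives $(\mathbf H_p)$ for all $p<2$.

Finally let $N=N_n$. Since $J\ge0$, with probability at least $1-\delta_n-2^{-n}$ we have
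\[
V^1_3(t)\ge V^1_3(0)+\sqrt2\,W^1_3(t)+\delta_n^{-1}\qquad\text{for all }t\ge\delta_n .
\]
So $V^1_3(t)\to\infty$ in probability for every $t>0$. \qed

\end{document}
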